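\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\underline{R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{On the maximal rigidity of random sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a uniformly random $n\times n$ sign matrix. We prove that with high probability, for every $k\le c(n/\log n)^{1/4}$, lowering the rank of $M$ by $k$ requires exactly $k^2$ entries to be changed, even if the new entries may be arbitrary complex numbers. No matrix requires more. The number of changes is $(1-o(1))k^2$ for $k=o(\sqrt{n/\log n})$, and if the new entries must be integers, it is $(1+o(1))k^2$ throughout the range $1\ll k\ll n$.
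\end{abstract}

\maketitle

\section{Introduction}
We determine the rigidity of a random sign matrix at target ranks close to full. For $\Lambda\in\{\Z,\C\}$, the \emph{rigidity} $R^{\Lambda}_M(r)$ of an $n\times n$ matrix $M$ is the least number of nonzero entries of a matrix $E\in\Lambda^{n\times n}$ with $\rank(M+E)\le r$. The \emph{border rigidity} $\bR_M(r)$ is the least $s$ such that $M$ is a limit of complex matrices $M'$ with $R^{\C}_{M'}(r)\le s$. Every matrix satisfies
\[\bR_M(n-k)\le R^{\C}_M(n-k)\le k^2,\]
since one can overwrite the $k\times k$ block complementary to a nonsingular $(n-k)\times(n-k)$ submatrix. We show that sign matrices attain this bound.

\begin{theorem}\label{thm:complex}
There is an absolute constant $K$ with the following property. Let $n$ be sufficiently large and let $M$ be uniformly random in $\{\pm1\}^{n\times n}$. With probability at least $1-e^{-\sqrt n}$, for all $1\le k\le n$ we have
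\[R^{\C}_M(n-k)\ge \bR_M(n-k)>k^2-\frac{Kk^4\log n}{n}.\]
In particular, $R^{\C}_M(n-k)=\bR_M(n-k)=k^2$ whenever $k\le (n/(K\log n))^{1/4}$.
\end{theorem}

Thus both quantities are $(1-o(1))k^2$ when $k=o(\sqrt{n/\log n})$. For border rigidity this range is optimal up to the logarithmic factor, because of the following obstruction.

\begin{proposition}\label{prop:border}
Every $M\in\{\pm1\}^{n\times n}$ satisfies $\bR_M(n-k)\le n+(k^2-1)/2$ for all $1\le k<n$.
\end{proposition}

Integer changes are not subject to this obstruction, and for them we obtain the asymptotics in the whole sublinear range.

\begin{theorem}\label{thm:integer}
In the setting of Theorem~\ref{thm:complex}, with probability at least $1-e^{-\sqrt n}$, for all $1\le k\le n$ we have
\[R^{\Z}_M(n-k)>k^2-\frac{Kk^3\log(2n/k)}{n}.\]
Moreover, if $k\to\infty$ and $k/n\to0$, then $R^{\Z}_M(n-k)=(1+o(1))k^2$ with probability $1-o(1)$.
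\end{theorem}

We expect that $R^{\C}_M(n-k)=(1-o(1))k^2$ for all $k=o(n)$, but we do not prove this beyond the range of Theorem~\ref{thm:complex}. By Proposition~\ref{prop:border}, a proof for $k\gg\sqrt n$ cannot work by finding a polynomial which vanishes on all less rigid matrices and not at $M$.

\subsection{History}
Rigidity was introduced by Valiant \cite{Val77} as a route to lower bounds for linear circuits. He showed that a generic complex matrix has the maximal rigidity $k^2$ at rank $n-k$. This says nothing about sign matrices, all of which might lie on the exceptional hypersurface. Kumar, Lokam, Patankar and Sarma \cite{KLPS14} bounded the degrees of the relevant equations by $n^{4n^2}$, and deduced maximal rigidity for matrices whose entries are roots of unity of distinct prime orders exceeding $n^{4n^2}$. They also observed that rigidity can drop under limits. Border rigidity was studied further by Gesmundo, Hauenstein, Ikenmeyer and Landsberg \cite{GHIL16}.

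More is known if the target rank is at most $\eps n$ and one gives up a constant factor. In that regime, Pudl\'ak and R\"odl \cite{PR94} showed that most $0/1$ matrices have rigidity $\Omega(n^2)$ over the reals, and Kumar and Volk \cite{KV20} showed that the non-rigid matrices satisfy an equation of degree at most $n^3$. To our knowledge, it was open whether matrices with bounded integer entries can be maximally rigid when $k\to\infty$. (Our matrices are random, so we make no progress on Valiant's problem of finding explicit rigid matrices.)

For $k=1$, maximal rigidity is just nonsingularity, which fails with exponentially small probability by a theorem of Kahn, Koml\'os and Szemer\'edi \cite{KKS95}. The rank of $M$ is at most $n-k$ with probability $e^{-\Omega(nk)}$. This is due to Rudelson \cite{Rud24} for $k=O(\sqrt n)$ and to Hunter, Kwan, Sauermann and Sawhney \cite{HKSS25} for all $k$; see also \cite{Pol26}. Such estimates control the effect of sign flips through a union bound (see \cite{FLM21} for this notion of resilience), but not the effect of infinitely many possible replacements. Modulo a prime, the rank of $M$ was compared with that of a uniformly random matrix by Maples \cite{Map10}, Nguyen and Paquette \cite{NP20}, and Nguyen and Wood \cite{NW22}, with additive error $e^{-\Omega(n)}$.

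\subsection{Proof ideas}
Both theorems come from one estimate, Theorem~\ref{thm:modp}. It says that any fixed translate of $M$ has corank at least $k$ modulo $p$ with probability $O(p^{-k^2})$, as a uniformly random matrix does, provided that $k\log p\le cn$. This probability may be as small as $e^{-cnk}$, so an additive error $e^{-\Omega(n)}$ would not suffice. For integer changes we reduce modulo $p$ and take a union bound. Complex changes cannot be reduced to $\F_p$. However, fewer than $k^2$ changes fit inside a $k^2\times k^2$ block, and they force the corresponding Schur complement to lie on a variety defined over $\Q$. The Schur complement is rational, and Theorem~\ref{thm:modp} shows that it is almost perfectly spread modulo large primes.

To prove Theorem~\ref{thm:modp}, we use the method of \cite{KKS95}, in which rows of $M$ are swapped for lazier random vectors and the two distributions are compared by Fourier analysis in the style of Hal\'asz \cite{Hal77}. We need the gain in this comparison to grow with the dimension. Such a gain was obtained over $\Q$ in \cite[Proposition~2.1]{HKSS25} from the Brunn--Minkowski inequality, and we use the same principle. Over $\F_p$ there is no gain at all for a typical subspace, so the gain has to be measured against the excess of the concentration probability over its uniform value. We do this in Proposition~\ref{prop:relative}, by means of a weighted Pr\'ekopa--Leindler inequality on $\F_p^k$ with exponent slightly larger than $1/2$.

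\section{Reduction to a corank estimate modulo primes}
From now on $M$ is uniformly random in $\{\pm1\}^{n\times n}$ and $n$ is sufficiently large. Logarithms are natural.

\begin{theorem}\label{thm:modp}
There are absolute constants $c,C>0$ such that for every odd prime $p$, every $1\le k\le n$ and every fixed $A\in\F_p^{n\times n}$,
\[\Prob[\rank_{\F_p}(M+A)\le n-k]\le C\big(p^{-k^2}+e^{-cnk}\big).\]
\end{theorem}

\begin{remark}
Taking $A=0$ and $p\to\infty$ recovers the bound $e^{-\Omega(nk)}$ of \cite{HKSS25} for the rank over $\Q$. The second term cannot be removed, since $k+1$ rows may coincide.
\end{remark}

We prove Theorem~\ref{thm:modp} in Section~\ref{sec:swap}. In this section $c$ and $C$ are its constants, and we take $K$ large in terms of $c$. We will mostly use the theorem in the form
\begin{equation}\label{eq:modp}
\Prob[\rank_{\F_p}(M+A)\le n-k]\le 2Cp^{-k^2}\qquad\text{whenever }p\le e^{cn/k}.
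\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Fix $k$ and let $h=\lceil Kk^3\log(2n/k)/n\rceil$. For the lower bound we need to exclude the event $R^{\Z}_M(n-k)\le k^2-h$, so we may assume $h\le k^2$. Then $n/k\ge K\log 2$, so there is an odd prime $p$ with $e^{cn/(2k)}\le p\le e^{cn/k}$. The number of matrices over $\F_p$ with at most $k^2-h$ nonzero entries is at most
\[\binom{n^2}{k^2-h}p^{k^2-h}\le (2n/k)^{2k^2}p^{k^2-h}.\]
Reduction modulo $p$ cannot increase the rank, so \eqref{eq:modp} gives
\[\Prob[R^{\Z}_M(n-k)\le k^2-h]\le 2C(2n/k)^{2k^2}e^{-chn/(2k)}\le 2Ce^{-chn/(4k)}.\]
Since $hn/k\ge\max(n/k,k^2)\ge n^{2/3}$, the sum of these bounds over $k$ is at most $e^{-\sqrt n}$.

Now suppose $k\to\infty$ and $k/n\to0$. The lower bound just proved is $(1-o(1))k^2$. For the upper bound we use \cite[Theorem~1.4]{NW22}, which states in particular that $d+t$ independent uniformly random vectors in $\{0,1\}^d$ generate $\Z^d$ with probability tending to $1$ as $\min(d,t)\to\infty$. Take $t=\lceil\sqrt k\rceil$ and $d=n-k-t-1$. Negate rows and columns of $M$ so that its first row and first column consist of ones. This preserves the rigidity, and the other entries remain independent and uniform. For $i\ge2$, the first $d+1$ entries of row $i$ then form a vector $(1,\dots,1)-2(0,b_i)$, where the $b_i\in\{0,1\}^d$ are independent and uniform. With probability $1-o(1)$, the $d+t$ vectors $b_2,\dots,b_{n-k}$ generate $\Z^d$. In that case each of the last $k$ rows agrees in its first $d+1$ entries with an integer combination of the first $n-k$ rows. Replacing each of them by that combination shows that $R^{\Z}_M(n-k)\le k(k+t)=(1+o(1))k^2$.
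\end{proof}

For complex changes we need a Schwartz--Zippel bound for Schur complements. Given $\ell<n$, write
\[M=\begin{pmatrix}M_{11}&M_{12}\\ M_{21}&M_{22}\end{pmatrix},\]
where $M_{22}$ is $\ell\times\ell$. When $M_{11}$ is invertible, let $Z(M)=M_{22}-M_{21}M_{11}^{-1}M_{12}$. Recall that over any field we then have $\rank M=n-\ell+\rank Z(M)$.

\begin{proposition}\label{prop:schur}
Let $1\le \ell\le cn/(3\log n)$. Let $V\subseteq\C^{\ell\times\ell}$ be an irreducible variety, defined over $\Q$, of codimension $h$ and degree $\Delta$. Then
\[\Prob[\det M_{11}\ne0\text{ and }Z(M)\in V]\le 4C\Delta\, e^{-chn/(2\ell)}.\]
\end{proposition}

The proof uses the following standard point count. Here $\Z_{(p)}$ is the ring of rationals with denominator prime to $p$.

\begin{lemma}\label{lem:count}
Let $V\subseteq\C^m$ be an irreducible variety, defined over $\Q$, of dimension $d$ and degree $\Delta$. For any prime $p$, the points of $V\cap\Z_{(p)}^m$ occupy at most $\Delta p^d$ residue classes modulo $p$.
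\end{lemma}
\begin{proof}
Let $\mc X$ be the closure of $V$ in projective $m$-space over $\Z_{(p)}$, with its reduced structure. This scheme is integral and flat over $\Z_{(p)}$, so its two fibres have the same Hilbert polynomial \cite[III.9.7 and III.9.9]{Har77}. The special fibre is cut out by the single equation $p=0$, so by Krull's principal ideal theorem it has pure dimension $d$. Hence the residue classes in question are $\F_p$-points of an affine variety of pure dimension $d$ and degree at most $\Delta$. Such a variety has at most $\Delta p^d$ points over $\F_p$. Indeed, if $d\ge 1$, then on each irreducible component some coordinate is nonconstant, and we may slice according to its $p$ possible values and apply B\'ezout's inequality and induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:schur}]
Let $\mc P$ be the set of primes between $e^{cn/(2\ell)}$ and $e^{cn/\ell}$. Since $e^{cn/\ell}\ge n^3$, there are at least $2n$ of them, and each is at least $n$. If $\det M_{11}\ne0$, then fewer than $n$ of these primes divide $\det M_{11}$, because $|\det M_{11}|\le n^{n/2}$. So the probability we wish to bound is at most
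\[\frac{2}{|\mc P|}\sum_{p\in\mc P}\Prob[p\nmid\det M_{11}\text{ and }Z(M)\in V].\]
Fix $p\in\mc P$. If $p\nmid\det M_{11}$, then $Z(M)$ has entries in $\Z_{(p)}$. If moreover $Z(M)$ reduces to $z\in\F_p^{\ell\times\ell}$, then subtracting $z$ from the lower right block of $M$ gives a matrix of rank $n-\ell$ over $\F_p$. For each fixed $z$ this has probability at most $2Cp^{-\ell^2}$, by \eqref{eq:modp}. By Lemma~\ref{lem:count} at most $\Delta p^{\ell^2-h}$ choices of $z$ are relevant. So each summand is at most $2C\Delta p^{-h}\le 2C\Delta e^{-chn/(2\ell)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Fix $k$, and let $h=\lceil Kk^4\log n/n\rceil$ and $\ell=k^2$. We need to exclude the event $\bR_M(n-k)\le k^2-h$, so we may assume $h\le k^2$. Then $\ell\le n/(K\log n)$, and Proposition~\ref{prop:schur} is available.

For $S\subseteq[n]^2$, let $\C^S$ be the space of matrices supported on $S$. If $\bR_M(n-k)\le k^2-h$, then after passing to a subsequence there are a set $S$ of size $k^2-h$, matrices $M^{(i)}\to M$, and matrices $E^{(i)}\in\C^S$ with $\rank(M^{(i)}+E^{(i)})\le n-k$. We bound the probability of this for a fixed $S$. After permuting rows and columns, we may assume that $S$ lies in the lower right $\ell\times\ell$ block, and we regard $\C^S$ as a subspace of $\C^{\ell\times\ell}$.

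Let $D\subseteq\C^{\ell\times\ell}$ be the variety of matrices of rank at most $\ell-k$. It is irreducible of codimension $k^2$. It is a component of the common zero set of the $k^2$ minors of order $\ell-k+1$ which border a fixed minor of order $\ell-k$, so $\deg D\le\ell^{k^2}\le n^{k^2}$ by B\'ezout's inequality. Let $V$ be the Zariski closure of $D+\C^S$. This variety is irreducible, is defined over $\Q$, and has codimension at least $h$. It is a cylinder over the closure of a coordinate projection of $D$, and linear projections do not increase degree \cite{Hei83}, so $\deg V\le n^{k^2}$.

Suppose $\det M_{11}\ne0$. For large $i$ the matrix $Z(M^{(i)})$ is defined and $Z(M^{(i)})+E^{(i)}\in D$. Letting $i\to\infty$ gives $Z(M)\in V$. On the other hand, Theorem~\ref{thm:modp} applied to $M_{11}$, with $p\to\infty$, gives
\[\Prob[\det M_{11}=0]\le Ce^{-cn/2}\le Ce^{-chn/(2k^2)}.\]
There are at most $n^{2k^2}$ choices of $S$, so Proposition~\ref{prop:schur} yields
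\[\Prob[\bR_M(n-k)\le k^2-h]\le 5Cn^{3k^2}e^{-chn/(2k^2)}\le 5Ce^{-chn/(4k^2)}.\]
Finally $hn/k^2\ge\max(n/k^2,k^2\log n)\ge\sqrt{n\log n}$, so the sum over $k$ is at most $e^{-\sqrt n}$.
\end{proof}

The same block decomposition explains the obstruction for border rigidity.

\begin{proof}[Proof of Proposition~\ref{prop:border}]
Take $\ell=k+1$, and let $J$ be the constant $\ell\times\ell$ matrix whose entries equal a most common entry of $M_{22}$. For large $t$, let $M^{(t)}$ be obtained from $M$ by adding $M_{21}(M_{11}+tI)^{-1}M_{12}$ to the lower right block. Then $M^{(t)}\to M$ as $t\to\infty$. Adding $tI$ to the upper left block of $M^{(t)}$ and $J-M_{22}$ to its lower right block produces a matrix with Schur complement $J$, and hence with rank $n-\ell+1=n-k$. The number of entries changed is at most $(n-k-1)+(k+1)^2/2=n+(k^2-1)/2$.
\end{proof}

\section{Reduction to a relative concentration inequality}\label{sec:swap}
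Fix an odd prime $p$. For $x\in\F_p$ let $\psi(x)=\sin^2(\pi x/p)$, and for a vector $w$ over $\F_p$ of any length let $N(w)=\sum_j\psi(w_j)$. The mean of $\psi$ over $\F_p$ is $1/2$. By convexity, and by the inequality $|\sin(a+b)|\le|\sin a|+|\sin b|$, we have
\begin{equation}\label{eq:basic}
\frac1p\sum_{x\in\F_p}e^{-\tau\psi(x)}\le\frac{1+e^{-\tau}}{2}\quad(\tau\ge0),\qquad N(v+w)\le 2N(v)+2N(w).
\end{equation}
For a subspace $W\subseteq\F_p^n$, define
\[f(W)=\sum_{w\in W}e^{-N(w)/2},\qquad g(W)=\sum_{w\in W}e^{-N(w)/16},\]
so that $1\le f(W)\le g(W)\le|W|$. As we will see, $f(W)$ bounds the factor by which a row of $M+A$ is more likely than a uniform vector to be orthogonal to $W$, and $g(W)$ is the corresponding factor for a lazy vector. We compare them as follows.

\begin{proposition}\label{prop:relative}
There is an absolute constant $c_0>0$ such that every subspace $W\subseteq\F_p^n$ with $f(W)\ge6/5$ satisfies
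\[g(W)\ge e^{c_0}f(W)^{1+c_0/\log p}.\]
\end{proposition}

Assuming this for now, we deduce the corank estimate.

\begin{proof}[Proof of Theorem~\ref{thm:modp}]
Small $n$ can be absorbed into the constant $C$. Let $X_1,\dots,X_n$ be the rows of $M+A$, and let $\mc W$ be the set of $k$-dimensional subspaces of $\F_p^n$. For $W\in\mc W$ put $\rho(W)=p^{-k}f(W)\le 1$. Since $|\cos(2\pi x/p)|=(1-\psi(2x))^{1/2}\le e^{-\psi(2x)/2}$ and $2W=W$, Fourier inversion gives
\begin{equation}\label{eq:row}
\Prob[X_i\in W^\perp]\le p^{-k}\sum_{w\in W}\prod_{j=1}^n|\cos(2\pi w_j/p)|\le\rho(W).
\end{equation}

Fix a sufficiently small absolute constant $0<\delta\le\min(1/100,c_0/4)$. Call $W\in\mc W$ \emph{thin} if $\rho(W)\le e^{-\delta n}$. If $W$ is not thin, call it \emph{flat} if $f(W)<6/5$ and \emph{structured} otherwise. We treat the three types separately.

\begin{claim}\label{clm:thin}
The kernel of $M+A$ is a thin member of $\mc W$ with probability at most $e^{-\delta nk/2}$.
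\end{claim}
\begin{claim}\label{clm:flat}
The kernel of $M+A$ is a flat member of $\mc W$ with probability at most $4p^{-k^2}$.
\end{claim}
\begin{claim}\label{clm:structured}
The kernel of $M+A$ is a structured member of $\mc W$ with probability at most $p^{-k^2}+e^{-c_0nk/4}$.
\end{claim}

Together the claims show that $M+A$ has corank exactly $k$ with probability at most $5p^{-k^2}+2e^{-\delta nk/2}$. Summing over all coranks from $k$ to $n$ proves the theorem with $c=\delta/2$.
\end{proof}

The first two claims are counting arguments.

\begin{proof}[Proof of Claim~\ref{clm:thin}]
If the kernel is $W$, then some $n-k$ rows span $W^\perp$ and the other $k$ rows lie in $W^\perp$. By \eqref{eq:row} and independence, the probability in question is at most
\[\sum_{|I|=n-k}\ \sum_{W\text{ thin}}\Prob[\spn((X_i)_{i\in I})=W^\perp]\cdot\rho(W)^k\le\binom nk e^{-\delta nk}\le e^{-\delta nk/2}.\qedhere\]
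\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:flat}]
We may assume that a flat subspace exists, which forces $p^k\le\frac65e^{\delta n}$. We have
\[|\mc W|\le p^{k(n-k)}\prod_{i\ge1}(1-p^{-i})^{-1}\le2p^{k(n-k)},\]
and each nonzero vector lies in at most a $p^{k-n}$ fraction of the members of $\mc W$. Since $(1+e^{-1/2})/2<0.81$, it follows from \eqref{eq:basic} that
\[\sum_{W\in\mc W}(f(W)-1)\le|\mc W|\,p^{k-n}\sum_{w\in\F_p^n}e^{-N(w)/2}\le|\mc W|\,p^k(0.81)^n.\]
For flat $W$, the mean value theorem gives $f(W)^n\le1+n(6/5)^n(f(W)-1)$. By \eqref{eq:row}, the probability in question is therefore at most
\[\sum_{W\text{ flat}}\rho(W)^n\le p^{-kn}|\mc W|\Big(1+\tfrac65\,n\,e^{\delta n}(0.972)^n\Big)\le4p^{-k^2}.\qedhere\]
\end{proof}

For structured subspaces we swap almost all of the rows.

\begin{proof}[Proof of Claim~\ref{clm:structured}]
Let $Y\in\F_p^n$ have independent coordinates, each of which is the difference of two independent Poisson variables of mean $1/64$, reduced modulo $p$. A coordinate has Fourier transform $e^{-\psi(x)/16}$, so
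\[\rho'(W):=\Prob[Y\in W^\perp]=p^{-k}g(W)\ge\rho(W).\]
By \eqref{eq:basic}, a coordinate takes any given value with probability at most $q:=(1+e^{-1/16})/2<1$. A vector in a $j$-dimensional subspace $U$ is determined by a suitable set of $j$ coordinates, which gives Odlyzko's bound \cite{Odl88}
\begin{equation}\label{eq:odlyzko}
\Prob[Y\in U]\le q^{n-j}.
\end{equation}
Let $u=\lceil2\delta n/\log(1/q)\rceil$ and $m=n-u$. As $\delta$ is small, we have $u\le n/2$ and $2\binom nu\le e^{c_0n/2}$. Let $Y_1,\dots,Y_m$ be copies of $Y$, independent of each other and of $M$.

Fix a structured $W$. Then $q^k\ge\rho'(W)>e^{-\delta n}$, so $k\le u$. Also $q^u\le e^{-2\delta n}\le\rho'(W)/(2n)$. Revealing the $Y_j$ one at a time and using \eqref{eq:odlyzko}, we see that they are linearly independent elements of $W^\perp$ with probability at least
\[\prod_{j=0}^{m-1}\big(\rho'(W)-q^{n-j}\big)\ge\Big(1-\frac1{2n}\Big)^m\rho'(W)^m\ge\frac12\rho'(W)^m.\]
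If this happens and $\ker(M+A)=W$, then $Y_1,\dots,Y_m$ extend to a basis of $W^\perp$ using $u-k$ rows of $M+A$, and the other $m+k$ rows lie in $W^\perp$. Hence
\[\frac12\rho'(W)^m\cdot\Prob[\ker(M+A)=W]\le\rho(W)^{m+k}\sum_{|I|=u-k}\Prob[\spn(Y_1,\dots,Y_m,(X_i)_{i\in I})=W^\perp].\]
For fixed $I$, the events on the right are disjoint as $W$ varies. Summing over $W$, and using Proposition~\ref{prop:relative} and $m\ge n/2$, we bound the probability in the claim by
\begin{equation}\label{eq:swap}
2\binom nu\max_{W}\rho(W)^k\Big(\frac{f(W)}{g(W)}\Big)^m\le\max_{W}\rho(W)^kf(W)^{-c_0n/(2\log p)},
\end{equation}
where the maxima are over structured $W$.

If $k\log p\le c_0n/2$, then \eqref{eq:swap} is at most $p^{-k^2}$, because $\rho(W)^k=p^{-k^2}f(W)^k$ and $f(W)\ge1$. Otherwise $\delta n\le\frac12k\log p$, so $f(W)=p^k\rho(W)\ge p^ke^{-\delta n}\ge p^{k/2}$. In this case \eqref{eq:swap} is at most $e^{-c_0nk/4}$.
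\end{proof}

\section{Proof of Proposition~\ref{prop:relative}}
Set
\[\eps=\frac1{200\log p},\qquad\sigma=\frac{1+\eps}2.\]
The main tool is the following inequality of Pr\'ekopa--Leindler type, which we prove in Section~\ref{sec:PL}.

\begin{lemma}\label{lem:PL}
For all $k\ge1$ and all functions $F_1,F_2\colon\F_p^k\to[0,\infty)$,
\[\sum_{z\in\F_p^k}e^{N(z)/16}\max_{x+y=z}\big(F_1(x)F_2(y)\big)^\sigma\ge\Big(\sum_xF_1(x)\cdot\sum_yF_2(y)\Big)^\sigma.\]
\end{lemma}

For subsets of a box in $\Z^k$, sumset inequalities with an exponent larger than $1/2$ are known, and are proved by tensorizing a functional inequality in one dimension; see \cite{BDFKK11,BIKM24}. We follow that approach. The weight $e^{N(z)/16}$ compensates for wraparound in $\F_p$, and the lemma fails for constant functions without it.

\begin{proof}[Proof of Proposition~\ref{prop:relative}]
Write $f=f(W)$ and $g=g(W)$. We show that $g\ge f^{1+\eps}$ and that $g\ge1.004f$. The proposition follows by taking the geometric mean of these two bounds.

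Let $k=\dim W$, which is positive as $f>1$. Choose $k$ coordinates such that the projection $\pi\colon W\to\F_p^k$ onto them is an isomorphism, and note that $N(\pi w)\le N(w)$. Apply Lemma~\ref{lem:PL} with $F_1(\pi w)=F_2(\pi w)=e^{-N(w)/2}$. If $v+v'=w$ in $W$, then $\sigma\ge1/2$ and \eqref{eq:basic} give
\[e^{N(\pi w)/16}\big(F_1(\pi v)F_2(\pi v')\big)^\sigma\le e^{N(w)/16}e^{-(N(v)+N(v'))/4}\le e^{-N(w)/16}.\]
So the left side of Lemma~\ref{lem:PL} is at most $g$, while the right side is $f^{1+\eps}$.

For the second bound, let $T=\{w\in W:N(w)\le1/10\}$. If the vectors outside $T$ contribute at least $f/10$ to $f$, then
\[g\ge f+\frac{e^{7/160}-1}{10}\,f\ge1.004f.\]
Otherwise $|T|\ge\frac9{10}f>1$. By \eqref{eq:basic}, every element of $T-T$ has $N\le2/5$, whereas the mean of $N$ over any one-dimensional subspace is at least $1/2$. So the nontrivial set $T-T$ is not a subgroup.

A classical argument of Freiman now shows that $|T-T|\ge\frac32|T|$. Suppose not. For $x=a-b$ with $a,b\in T$, the sets $T-a$ and $T-b$ both lie in $T-T$, so they share more than $|T|/2$ elements. Equivalently, $t+x\in T$ for more than half of all $t\in T$. Thus for any $x,y\in T-T$ there is $t$ with $t+x,t+y\in T$. Then $x-y\in T-T$, so $T-T$ is a subgroup, a contradiction. We conclude that
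\[g\ge e^{-1/40}|T-T|\ge e^{-1/40}\cdot\frac32\cdot\frac9{10}\,f\ge1.004f.\qedhere\]
\end{proof}

\section{Proof of Lemma~\ref{lem:PL}}\label{sec:PL}
For $B\subseteq\F_p$, let $\nu(B)=\sum_{z\in B}e^{\psi(z)/16}$. Put $\theta=e^{1/32}/2$, so that $1/2<\theta<1$. We begin with a weighted form of the Cauchy--Davenport inequality.

\begin{lemma}\label{lem:CD}
For nonempty $B_1,B_2\subseteq\F_p$, we have $\nu(B_1+B_2)\ge1+\theta(|B_1|+|B_2|-2)$.
\end{lemma}
\begin{proof}
If $B_1+B_2\ne\F_p$, then $\nu(B_1+B_2)\ge|B_1+B_2|\ge|B_1|+|B_2|-1$ by the Cauchy--Davenport inequality, and this suffices since $\theta<1$. Otherwise, Jensen's inequality gives $\nu(\F_p)\ge pe^{1/32}=2\theta p\ge1+\theta(2p-2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:PL}]
First let $k=1$, and denote the left side by $L$. By homogeneity we may assume that $\max F_1=\max F_2=1$. Write $\sum_xF_i(x)=1+\xi_i$, and let $\xi=(\xi_1+\xi_2)/2\in[0,p-1]$. Note that $p^\eps=e^{1/200}$ and $\eps\le1/200$. By the AM--GM inequality and the mean value theorem, the right side is at most
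\[(1+\xi)^{1+\eps}\le1+(1+\eps)p^\eps\xi\le1+e^{1/100}\xi.\]
So it is enough to show that $L\ge1+e^{1/100}\xi$.

Suppose $\xi\le p^{-2}$, so that in particular $\xi\le1/9$. By symmetry assume $\xi_1\ge\xi$. Restricting each maximum to one fixed $y$ with $F_2(y)=1$, and using $\sigma\le2/3$ and the subadditivity of $t\mapsto t^\sigma$, we get
\[L\ge\sum_xF_1(x)^\sigma\ge1+\xi_1^\sigma\ge1+\xi^{2/3}\ge1+2\xi.\]

Now suppose $\xi>p^{-2}$. For $0<t\le1$, the sets $B_i(t)=\{x:F_i(x)\ge t\}$ are nonempty, and $\max_{x+y=z}(F_1(x)F_2(y))^\sigma\ge t^{1+\eps}$ for all $z\in B_1(t)+B_2(t)$. By Lemma~\ref{lem:CD},
\[L\ge\int_0^1\nu\big(B_1(t)+B_2(t)\big)(1+\eps)t^\eps\,dt\ge1+\theta\sum_{i=1}^2\Big(\sum_xF_i(x)^{1+\eps}-1\Big).\]
Removing one point at which $F_i=1$ and applying H\"older's inequality to the others gives $\sum_xF_i(x)^{1+\eps}-1\ge p^{-\eps}\xi_i^{1+\eps}$. Hence, by convexity,
\[L\ge1+2\theta p^{-\eps}\xi^{1+\eps}\ge1+2\theta p^{-3\eps}\xi=1+e^{1/32-3/200}\xi\ge1+e^{1/100}\xi.\]
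This settles the case $k=1$.

For $k\ge2$ we use induction. Write $z=(z',z_k)$, and define $\overline F_i(a)=\sum_{x'\in\F_p^{k-1}}F_i(x',a)$. Fix $z_k$. For any $a,b\in\F_p$ with $a+b=z_k$, the inductive hypothesis applied to $F_1(\cdot,a)$ and $F_2(\cdot,b)$ gives
\[\sum_{z'\in\F_p^{k-1}}e^{N(z')/16}\max_{x+y=z}\big(F_1(x)F_2(y)\big)^\sigma\ge\big(\overline F_1(a)\overline F_2(b)\big)^\sigma.\]
Maximize over $a$ and $b$, multiply by $e^{\psi(z_k)/16}$, and sum over $z_k$. The case $k=1$, applied to $\overline F_1$ and $\overline F_2$, completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIKM24}
L.~Becker, P.~Ivanisvili, D.~Krachun, and J.~Madrid, \emph{Discrete Brunn--Minkowski inequality for subsets of the cube}, arXiv:2404.04486.

\bibitem{BDFKK11}
J.~Bourgain, S.~Dilworth, K.~Ford, S.~Konyagin, and D.~Kutzarova, \emph{Explicit constructions of RIP matrices and related problems}, Duke Math. J. \textbf{159} (2011), 145--185.

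\bibitem{FLM21}
A.~Ferber, K.~Luh, and G.~McKinley, \emph{Resilience of the rank of random matrices}, Combin. Probab. Comput. \textbf{30} (2021), 163--174.

\bibitem{GHIL16}
F.~Gesmundo, J.~Hauenstein, C.~Ikenmeyer, and J.~M. Landsberg, \emph{Complexity of linear circuits and geometry}, Found. Comput. Math. \textbf{16} (2016), 599--635.

\bibitem{Hal77}
G.~Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

\bibitem{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem{Hei83}
J.~Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

\bibitem{HKSS25}
Z.~Hunter, M.~Kwan, L.~Sauermann, and M.~Sawhney, \emph{On random matrices with large corank}, arXiv preprint, 2025.

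\bibitem{KKS95}
J.~Kahn, J.~Koml\'os, and E.~Szemer\'edi, \emph{On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. \textbf{8} (1995), 223--240.

\bibitem{KLPS14}
A.~Kumar, S.~V. Lokam, V.~M. Patankar, and J.~Sarma M.~N., \emph{Using elimination theory to construct rigid matrices}, Comput. Complexity \textbf{23} (2014), 531--563.

\bibitem{KV20}
M.~Kumar and B.~L. Volk, \emph{A polynomial degree bound on equations for non-rigid matrices and small linear circuits}, arXiv:2003.12938.

\bibitem{Map10}
K.~Maples, \emph{Singularity of random matrices over finite fields}, arXiv:1012.2372.

\bibitem{NP20}
H.~H. Nguyen and E.~Paquette, \emph{Surjectivity of near-square random matrices}, Combin. Probab. Comput. \textbf{29} (2020), 267--292.

\bibitem{NW22}
H.~H. Nguyen and M.~M. Wood, \emph{Random integral matrices: universality of surjectivity and the cokernel}, Invent. Math. \textbf{228} (2022), 1--76; arXiv:1806.00596.

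\bibitem{Odl88}
A.~M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A \textbf{47} (1988), 124--133.

\bibitem{Pol26}
A.~R. Polavarapu, \emph{Exponential rank bounds for random matrices}, arXiv:2606.25204.

\bibitem{PR94}
P.~Pudl\'ak and V.~R\"odl, \emph{Some combinatorial-algebraic problems from complexity theory}, Discrete Math. \textbf{136} (1994), 253--279.

\bibitem{Rud24}
M.~Rudelson, \emph{A large deviation inequality for the rank of a random matrix}, Ann. Probab. \textbf{52} (2024), 1992--2018.

\bibitem{Val77}
L.~G. Valiant, \emph{Graph-theoretic arguments in low-level complexity}, Mathematical Foundations of Computer Science 1977, Lecture Notes in Comput. Sci., vol.~53, Springer, 1977, 162--176.

\end{thebibliography}
\end{document}
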